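\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{{\bf Remark}}

\newcommand{\af}{\mathrm{afrk}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{On the affine ranks of trades and the gaps in their volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $[t]$-trade consists of two disjoint multisets of subsets (blocks) of a finite set that cover every subset of size at most $t$ equally often. The common size of the two multisets is its volume, and the classical $t$-trades are those whose blocks all have the same size.
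Ghorbani, Kamali, Khosrovshahi and Krotov showed that a simple $[t]$-trade with volume between $1.5\cdot2^t$ and $2.5\cdot2^t$, other than $2^{t+1}$, has affine rank at least $t+4$, and they found the volumes of simple trades below $2.5\cdot 2^t$.
We show that every simple $[t]$-trade of volume $s>2^t$ has affine rank at least $2t+2-\nu_2(s)$, where $\nu_2$ is the $2$-adic valuation. This is sharp for every volume in their range.
We then allow repeated blocks and prove the gaps conjecture of Khosrovshahi--Malik and Mahmoodian--Soltankhah in full: every positive volume below $2^{t+1}$ equals $2^{t+1}-2^i$ for some $i$.
Further, gaps occur throughout the spectrum: the ratios $\vol(T)/2^t$, over all $t$ and all $[t]$-trades $T$, form a well-ordered set of order type $\omega^\omega$.
Finally, we determine these ratios between $2$ and $2.5$ up to finitely many exceptions, and find an infinite family that simple trades do not attain.

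\medskip
\noindent{\bf AMS Mathematics Subject Classification\,(2020):} 05B05, 05B15, 94B05, 43A25
\end{abstract}

\section{Introduction}

Let $V$ be a set of size $v$ and let $t\ge0$ be an integer. A {\em $[t]$-trade} is a pair $T=(T_+,T_-)$ of disjoint multisets of subsets of $V$, called {\em blocks}, such that each set of at most $t$ elements lies in as many blocks of $T_+$ as of $T_-$. Its {\em volume} is $\vol(T)=|T_+|=|T_-|$, and it is {\em simple} if no block is repeated. When all blocks have size $k$, one obtains the $t$-$(v,k)$ trades, or {\em $t$-trades}, which describe how two $t$-designs with equal parameters can differ. In the same way, $[t]$-trades describe how two binary orthogonal arrays of strength $t$ can differ.

Hwang \cite{Hwang} and Frankl and Pach \cite{FP} found that the least positive volume of a $t$-trade is $2^t$. Mahmoodian and Soltankhah \cite{MS} showed that the next one is $2^t+2^{t-1}$, and Gray and Ramsay \cite{GR} constructed trades of volume $2^{t+1}-2^i$ for $0\le i\le t$. The {\em gaps conjecture}, due to Khosrovshahi and Malik \cite{Khos,Malik} and to Mahmoodian and Soltankhah \cite{MS}, asserts that there are no other positive volumes below $2^{t+1}$. Asgari and Soltankhah \cite{AS} verified it for Steiner trades. Krotov \cite{Kro} proved it for simple trades, by noting that the blocks of a simple trade form a codeword of a Reed--Muller code and applying a theorem of Berlekamp and Sloane \cite{BS}. The codeword records only the parities of the multiplicities, so this argument does not reach trades with repeated blocks. That case is listed as open in \cite{GKKK}.

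The closest earlier work is that of Ghorbani, Kamali, Khosrovshahi and Krotov \cite{GKKK}. Their main theorem says that a simple $[t]$-trade with $1.5\cdot2^t<\vol(T)<2.5\cdot2^t$ and $\vol(T)\ne2^{t+1}$ has affine rank at least $t+4$; its proof relies in part on a computer enumeration. Combining it with results of Kasami, Tokura and Azumi \cite{KT,KTA}, they ruled out simple trades of the so-called Type\,(B). They also showed that the volumes of simple $[t]$-trades strictly between $2\cdot2^t$ and $2.5\cdot2^t$ are
\begin{equation}\label{eq:simple}
2.5\cdot2^t-2^i\quad(0\le i\le t-2),\qquad 2.5\cdot2^t-3\cdot2^i\quad(0\le i\le t-3).
\end{equation}

In this paper we strengthen these results in three directions. First, we prove that a simple $[t]$-trade of any volume $s>2^t$ has affine rank at least $2t+2-\nu_2(s)$, where $2^{\nu_2(s)}$ is the largest power of $2$ dividing $s$ (Theorem~\ref{t:rank}). This contains the main theorem of \cite{GKKK} and gives the exact minimum rank for every volume in its range. Second, we prove the gaps conjecture with repeated blocks allowed (Theorem~\ref{t:gaps} and Corollary~\ref{c:gaps}). Third, we remove the upper limit on the volume. We show that the set of all ratios $\vol(T)/2^t$ is well-ordered, of order type $\omega^\omega$ (Theorem~\ref{t:wo}). Thus every real number is followed by a gap that is common to all $t$.

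Above $2^{t+1}$, repeated blocks do change the spectrum: they add the volumes $2.5\cdot2^t-5\cdot2^i$ to \eqref{eq:simple}. We prove that the three families account for all ratios between $2$ and $2.5$ with at most finitely many exceptions (Theorem~\ref{t:2.5}). We expect that there are no exceptions, but we have not proved this.

The paper is organized as follows. Sections~\ref{s:def} and~\ref{s:prel} fix notation and collect the tools. Section~\ref{s:rank} treats the affine rank. The argument there is of the kind used for the Walsh coefficients of correlation-immune functions, as in \cite{SM}. Section~\ref{s:gaps} proves the gaps conjecture. Its main result is a signed analogue of the theorem of \cite{BS}, and the proof adapts the classical method of locator polynomials from the theory of cyclic codes. Section~\ref{s:whole} deals with the whole spectrum and rests on the quantitative idempotent theorem of Green and Sanders \cite{GS}. Section~\ref{s:2.5} concerns volumes between $2\cdot2^t$ and $2.5\cdot2^t$. No proof uses a computer.

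All our statements on volumes apply equally to the classical $t$-trades, because the two kinds of trades have the same volumes \cite{Kro}; see Remark~\ref{r:classical}.

\section{Definitions}\label{s:def}

\subsection{$[t]$-trades}

We follow the notation of \cite{GKKK}. Let $V=\{1,\ldots,v\}$; we enlarge $V$ freely when new elements are needed. The power set $2^V$ is a vector space over $\mathrm{GF}(2)$ under symmetric difference $\oplus$. We identify a real function $h$ on $2^V$ with the element $\sum_Xh(X)X$ of the group ring, and write $x_i=\{i\}$ and $1=\emptyset$. The product $Yh$, where $Y\in2^V$, is a {\em shift} of $h$. We put $\|h\|=\sum_X|h(X)|$.

Give the blocks of $T_+$ their multiplicities as coefficients, and the blocks of $T_-$ the negatives of their multiplicities. A $[t]$-trade then becomes an integer-valued function $T=\sum_X\tau_XX$ such that
\begin{equation}\label{eq:def}
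\sum_{X\supseteq S}\tau_X=0\qquad\text{whenever }|S|\le t,
\end{equation}
and $\vol(T)=\|T\|/2$. The trade is {\em non-void} if $T\ne0$. Its {\em affine rank} $\af(T)$ is the dimension of the affine span of its blocks.

A {\em $t$-switch} is a function $1_A-1_B$, where $A$ and $B$ are cosets of the same $t$-dimensional subspace of $2^V$. It need not be a $[t]$-trade. The negative of a $t$-switch is a $t$-switch.

\begin{rem}\label{r:classical}
Condition \eqref{eq:def} says that $T$ is orthogonal to all real polynomials of degree at most $t$ in the coordinates $y_1,\ldots,y_v$ of a block. In particular it is orthogonal to any product of at most $t$ factors $y_i$ or $1-y_i$. So replacing each block $X$ by $X\cup\{v+i:i\in V\setminus X\}$ turns a $[t]$-trade into a $t$-$(2v,v)$ trade with the same multiplicities. This construction is from \cite{Kro}.
\end{rem}

\subsection{The Fourier transform}

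The characters of $2^V$ are $\chi_S(X)=(-1)^{|S\cap X|}$ for $S\in2^V$. We put
$$\wh h(S)=\sum_Xh(X)\chi_S(X),\qquad\text{so that}\qquad h=2^{-v}\sum_S\wh h(S)\chi_S.$$
Pointwise products of functions are written with a dot. We call $h$ {\em admissible} if $\wh h$ is integer-valued. Shifts and pointwise multiplication by $\pm\chi_S$ preserve both admissibility and the norm. Since $|\wh h(S)|\le\|h\|$, a nonzero admissible function has norm at least $1$. For an affine subspace $A$, let $\mu_A=1_A/|A|$. If $E$ is a linear subspace, then $\wh{\mu_E}=1_{E^\perp}$.

\subsection{Polynomials and Laurent series}

Let $\K$ be the algebraic closure of $\mathrm{GF}(2)$. Let $\cP_j\subset\K[z]$ be the span of the monomials $z^e$ such that $e$ has at most $j$ ones in its binary expansion. Then $\cP_i\cP_j\subseteq\cP_{i+j}$, the space $\cP_1$ is closed under squaring, and $\cP_2$ is spanned by products of two members of $\cP_1$.

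We expand rational functions as Laurent series $F=\sum_Na_Nz^{-N}$ in $z^{-1}$. We write $\deg F$ for the largest exponent of $z$ that occurs in $F$, and $[F]$ for the polynomial part of $F$. The following facts are immediate when $n$ is a power of $2$.
\begin{itemize}
\item[(P1)] If $\deg f<n$, then $\deg f\le n/2$ for $f\in\cP_1$, and $\deg f\le3n/4$ for $f\in\cP_2$.
\item[(P2)] If $f\in\cP_j$ with $j\ge1$ and $\deg f<2n$, then $[f/z^n]\in\cP_{j-1}$.
\end{itemize}
For such $n$, let $\cQ_n$ be the vector space of all series $F$ in which $a_{n-e}=0$ for every $e$, $0<e<n$, having three or more binary ones. It contains all polynomials, all series of degree at most $-n$, and every $F$ with $[z^nF]\in\cP_2$.

For $s\ge1$, the $s$th {\em Hankel determinant} of $F$ is $H_s(F)=\det(a_{i+j+1})_{0\le i,j<s}$.

\section{Preliminary lemmas}\label{s:prel}

We begin with a standard description of the group of $[t]$-trades.

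\begin{lem}\label{l:basis}
The $[t]$-trades are exactly the integer combinations of the products $\prod_{i\in S}(1-x_i)$ with $|S|\ge t+1$. Consequently, if $T$ is a $[t]$-trade, then:
\begin{itemize}
\item[\rm(i)] every shift of $T$ is a $[t]$-trade;
\item[\rm(ii)] if $j$ occurs in no block, $(1-x_j)T$ is a $[t+1]$-trade of volume $2\,\vol(T)$;
\item[\rm(iii)] $2^{-t-1}T$ is admissible, and its norm is $\vol(T)/2^t$;
\item[\rm(iv)] $T$ is a sum of $t$-switches.
\end{itemize}
\end{lem}
\begin{proof}
Write $\pi_S=\prod_{i\in S}(1-x_i)$. Expanding $X=\prod_{i\in X}(1-(1-x_i))$ gives
$$\sum_X\tau_XX=\sum_S(-1)^{|S|}\Big(\sum_{X\supseteq S}\tau_X\Big)\pi_S.$$
The $\pi_S$ are linearly independent, so the first statement follows from \eqref{eq:def}. It implies (ii). It also implies (i), because $x_j\pi_S$ equals $-\pi_S$ if $j\in S$ and $\pi_S-\pi_{S\cup\{j\}}$ otherwise. The Fourier transform of $\pi_S$ takes only the values $0$ and $2^{|S|}$, which gives (iii). If $|S|=t+1$, then $\pi_S$ is a $t$-switch, since the even subsets of $S$ form a $t$-dimensional subspace. For larger $S$ it is a signed sum of shifts of such switches. This proves (iv).
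\end{proof}

The next lemma supplies our examples. Volumes as in (i) and (ii) were constructed in \cite{GR} and \cite{GKKK}, respectively; we also need control of the number of elements used.

\begin{lem}\label{l:constr}
The following $[t]$-trades exist.
\begin{itemize}
\item[\rm(i)] For $0\le i\le t$, a simple one of volume $2^{t+1}-2^i$ on $2t+2-i$ elements.
\item[\rm(ii)] For $c\in\{1,3\}$ and $0\le i\le t-2$, a simple one of volume $2.5\cdot2^t-c\,2^i$ on $2t+2-i$ elements.
\item[\rm(iii)] For $0\le i\le t-3$, one of volume $2.5\cdot2^t-5\cdot2^i$.
\end{itemize}
\end{lem}
\begin{proof}
Apply Lemma~\ref{l:basis}(ii) $i$ times to a $[t-i]$-trade. This adds $i$ elements and preserves simplicity, so it suffices to treat $i=0$. Let $\Pi_m$ and $\Pi'_m$ denote products of $m$ factors $1-x_j$, each factor using its own new element $j$. For (i), take $\Pi_{t+1}-\Pi'_{t+1}$.

For (ii) and (iii), consider the $[1]$-trade
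$$B=1+x_1x_2+x_3x_4-x_1-x_3-x_2x_4$$
of volume $3$, and the three $[t]$-trades
\begin{gather*}
B\,\Pi_{t-1}-x_4(1-x_1)(1-x_2)\Pi'_{t-1},\qquad B\,\Pi_{t-1}-(1-x_1)(1-x_2)\Pi'_{t-1},\\
B\,\Pi_{t-1}-(1-x_1)(1-x_2)(1-x_3)(1-x_4)\Pi'_{t-3}.
\end{gather*}
In each case the two terms have volumes $3\cdot2^{t-1}$ and $2^t$, and any common block is a block of $B$. In the first trade the only common block is $x_2x_4$, and it cancels. In the second the common blocks are $1$, $x_1$, $x_1x_2$, and all three cancel. These two trades are simple and use $2t+2$ elements. In the third trade all six blocks of $B$ are common; five cancel, and $x_2x_4$ receives the coefficient $-2$. The volumes are therefore $2.5\cdot2^t-c$ with $c=1,3,5$.
\end{proof}

We shall use two classical properties of Hankel determinants.

\begin{lem}\label{l:hankel}
\begin{itemize}
\item[\rm(i)] If $F=A_0/B_0$ with coprime polynomials $A_0$, $B_0$ and $\deg B_0=s\ge1$, then $H_s(F)\ne0$.
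\item[\rm(ii)] If $\deg F=-d<0$, $s>d$ and $H_{s-d}(1/F)=0$, then $H_s(F)=0$.
\end{itemize}
\end{lem}
\begin{proof}
For $B=\sum_{j<s}b_jz^j$, the coefficient of $z^{-i-1}$ in $BF$ is $\sum_ja_{i+j+1}b_j$. Hence $H_s(F)=0$ if and only if there are polynomials $A$, $B$ with
$$B\ne0,\qquad\deg B<s,\qquad\deg(BF+A)<-s.$$

(i) Given such $A$ and $B$, the polynomial $BA_0+AB_0$ has negative degree and so is zero. Then $B_0$ divides $B$, which is impossible.

(ii) There are polynomials $A\ne0$ and $B$ with $\deg A<s-d$ and $\deg(A/F+B)<d-s$. Since $\deg(A/F)=\deg A+d>0$, we have $B\ne0$ and $\deg B=\deg A+d<s$. Multiplying by $F$ gives $\deg(A+BF)<-s$.
\end{proof}

Green and Sanders \cite[Theorem~1.3]{GS} proved the following. Let $g$ be an integer-valued function on a finite abelian group whose Fourier coefficients have absolute sum at most $M$. Then $g$ is a signed sum of at most $\exp\exp(CM^4)$ indicator functions of cosets of subgroups, where $C$ is an absolute constant. We use this in the following form.

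\begin{lem}[\cite{GS}]\label{l:GS}
For every $M$ there is $L(M)$, independent of $V$, such that each admissible $h$ with $\|h\|\le M$ can be written as $h=\sum_{j=1}^L\eps_j\mu_{E_j}$ with $L\le L(M)$, signs $\eps_j=\pm1$ and linear subspaces $E_j$.
\end{lem}
\begin{proof}
The Fourier coefficients of $g=\wh h=\sum_Xh(X)\chi_X$ are the values of $h$, so the theorem applies to $g$. In $2^V$, a coset is either a subspace or the difference of two nested subspaces. Thus $g=\sum_j\eps_j1_{E_j^\perp}$ with boundedly many terms, and we invert the transform.
\end{proof}

\section[Affine rank of simple {[t]}-trades]{Affine rank of simple $[t]$-trades}\label{s:rank}

We show that the affine rank of a simple trade is controlled by the $2$-adic valuation of its volume, however large the volume is.

\begin{thm}\label{t:rank}
If $T$ is a simple $[t]$-trade of volume $s>2^t$, then
$$\af(T)\ge2t+2-\nu_2(s).$$
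\end{thm}
\begin{proof}
After a shift we may assume that $\emptyset$ is a block. The blocks then span a linear subspace $E$ of dimension $r=\af(T)$. As $2^r\ge2s>2^{t+1}$, we have $r\ge t+2$.

Each character $\chi$ of $E$ is the restriction of a character of $2^V$. So by Lemma~\ref{l:basis}(iii), the number $g(\chi)=2^{-t-1}\sum_X\tau_X\chi(X)$ is an integer. Summing over the $2^r$ characters of $E$, we obtain
$$\sum_\chi g(\chi)=2^{r-t-1}\tau_\emptyset,\qquad\sum_\chi g(\chi)^2=2^{r-2t-2}\sum_X\tau_X^2=2^{r-2t-1}s.$$
The first sum is even, and hence so is the second. Therefore $r-2t-1+\nu_2(s)\ge1$.
\end{proof}

A volume strictly between $1.5\cdot2^t$ and $2.5\cdot2^t$, other than $2^{t+1}$, has $\nu_2(s)\le t-2$. So Theorem~\ref{t:rank} contains the bound $\af(T)\ge t+4$ of \cite{GKKK}. For odd volumes it replaces $t+4$ by $2t+2$. The new bound cannot be improved anywhere in this range.

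\begin{cor}\label{c:sharp}
Let $s\ne2^{t+1}$ be the volume of a simple $[t]$-trade, with $2^t<s<2.5\cdot2^t$. Then the least affine rank of a simple $[t]$-trade of volume $s$ is exactly $2t+2-\nu_2(s)$.
\end{cor}
\begin{proof}
By \cite{Kro,GKKK}, either $s=2^{t+1}-2^i$ with $0\le i<t$, or $s$ is one of the numbers \eqref{eq:simple}. In each case $i=\nu_2(s)$. Lemma~\ref{l:constr} gives a simple trade of volume $s$ on $2t+2-i$ elements, and its affine rank is at most $2t+2-i$.
\end{proof}

\section[Spectrum of volumes of {[t]}-trades: the gaps conjecture]{Spectrum of volumes of $[t]$-trades below $2\cdot2^t$}\label{s:gaps}

From now on, blocks may be repeated. We attach to a trade a rational function over $\K$ whose denominator has degree equal to the volume. We show that this function lies in $\cQ_{4d}$, where $d=2^t$, and that the Hankel determinants of the forbidden orders vanish on all of $\cQ_{4d}$.

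\begin{lem}\label{l:quot}
If $A\in\cP_1$ has degree $n\ge2$ and $q\in\cP_2$, then $q/A\in\cQ_n$.
\end{lem}
\begin{proof}
We may assume that $A$ is monic and that $q=fg$ with $f,g\in\cP_1$. We may also change $q$ by a multiple of $A$. By subtracting scalar multiples of $A,A^2,A^4,\ldots$, we reduce $f$ and $g$ to members of $\cP_1$ of degree less than $n$. Then $\deg fg\le n$ by (P1). After subtracting a scalar multiple of $A$, we are left with $q\in\cP_2$ of degree less than $n$.

Write $A=z^n+\ell$, where $\ell\in\cP_1$ and $\deg\ell\le n/2$. Then
$$\frac{z^nq}{A}=q+\frac{q\ell}{z^n}+\frac{q\ell^2}{z^nA}.$$
The last term has negative degree. Since $q\ell\in\cP_3$ has degree less than $2n$, (P2) gives $[q\ell/z^n]\in\cP_2$. Hence $[z^nq/A]\in\cP_2$.
\end{proof}

\begin{lem}\label{l:prod}
Let $P_1,\ldots,P_m\in\cP_1$ be monic of degree $d\ge2$, and let $c_1,\ldots,c_m\in\K$. Then $\prod_{j=1}^m(1+c_j/P_j)\in\cQ_{4d}$.
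\end{lem}
\begin{proof}
Expanding the product, it suffices to show that $G=1/(P_1\cdots P_r)\in\cQ_{4d}$ for every $r\ge1$. For $r\ge4$ this holds because $\deg G\le-4d$. For $r=1$ it follows from Lemma~\ref{l:quot}, since $G=(P_1\cdot P_1^2)/P_1^4$.

Let $r\in\{2,3\}$, and write $P_j=z^d+\ell_j$ with $\ell_j\in\cP_1$ and $\deg\ell_j\le d/2$. Expanding each $1/P_j$ as a geometric series, we get
$$z^{4d}G=\sum_{k\ge0}z^{(4-r-k)d}\,u_k,$$
where $u_k$ is the sum of all monomials of degree $k$ in $\ell_1,\ldots,\ell_r$. Thus $u_k\in\cP_k$ and $\deg u_k\le kd/2$. The terms with $k\ge8-2r$ have degree at most $0$. Up to a constant, therefore,
$$[z^{4d}G]=\begin{cases}z^d+u_1&\text{if }r=3,\\ z^{2d}+z^du_1+u_2+[u_3/z^d]&\text{if }r=2.\end{cases}$$
Both polynomials lie in $\cP_2$; for the last summand we use (P2) and $\deg u_3<2d$.
\end{proof}

The key point is that one step of the continued fraction algorithm takes a generic member of $\cQ_{4d}$ into $\cQ_{2d}$.

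\begin{pro}\label{p:hankel}
Let $d=2^t$ and $0<s<2d$. If $2d-s\notin\{1,2,4,\ldots,d\}$, then $H_s(F)=0$ for every $F\in\cQ_{4d}$.
\end{pro}
\begin{proof}
We use induction on $t$. For $t=0$ no $s$ satisfies the hypothesis, so let $t\ge1$.

The determinant $H_s(F)$ involves only $a_1,\ldots,a_{2s-1}$, and $2s-1<4d$. Hence we may assume that $F=Q/z^{4d}$ with $Q\in\cP_2$ and $\deg Q<4d$. By (P1), $\deg Q\le3d$. Now $H_s(F)$ is a polynomial in the coefficients of $Q$, and $\K$ is infinite. So it is enough to prove that $H_s(F)=0$ when the coefficient of $z^{3d}$ in $Q$ is nonzero. In that case $\deg F=-d$.

If $s<d$, the first row of the Hankel matrix is zero. The hypothesis excludes $s=d$, so let $s>d$. Write
$$Q=z^{2d}P+q,\qquad\deg q<2d.$$
By (P2), $P\in\cP_1$, and $\deg P=d$. By (P1), $\deg q\le3d/2$. In characteristic $2$ we have $z^{4d}P^2=Q^2+q^2$, and so
$$\frac1F=\frac{z^{4d}}{Q}=\frac{Q}{P^2}+\frac{q^2}{QP^2}.$$
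The first term on the right lies in $\cQ_{2d}$ by Lemma~\ref{l:quot}. The second has degree at most $3d-3d-2d=-2d$. Thus $1/F\in\cQ_{2d}$.

We have $0<s-d<d$, and $d-(s-d)=2d-s$ is not a power of $2$. The induction hypothesis, with $d/2$ in place of $d$, gives $H_{s-d}(1/F)=0$. By Lemma~\ref{l:hankel}(ii), $H_s(F)=0$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{t:gaps}
Let $T\ne0$ be a sum of $t$-switches, and let $s=\|T\|/2$. If $s<2^{t+1}$, then $s=2^{t+1}-2^i$ for some $i\in\{0,\ldots,t\}$.
\end{thm}
\begin{proof}
The coefficients $\tau_X$ of $T$ are integers with sum zero. So the positive ones sum to $s$, the negative ones sum to $-s$, and $s$ is a positive integer. This settles $t=0$. Let $d=2^t\ge2$.

Identify $2^V$ with the additive group of $\mathrm{GF}(2^v)\subset\K$, and put
$$\rho_T(z)=\prod_{X}(z+X)^{\tau_X}.$$
In lowest terms, the denominator of $\rho_T$ has degree $s$. Hence $H_s(\rho_T)\ne0$ by Lemma~\ref{l:hankel}(i).

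If $E$ is a $t$-dimensional subspace, then $\Lambda(z)=\prod_{X\in E}(z+X)$ is a monic linearized polynomial of degree $d$ \cite[Section~3.4]{LN}. That is, $\Lambda\in\cP_1$ and $\Lambda(z+Y)=\Lambda(z)+\Lambda(Y)$. The rational function of the switch $1_{Y\oplus E}-1_{Z\oplus E}$ is therefore
$$\frac{\Lambda(z)+\Lambda(Y)}{\Lambda(z)+\Lambda(Z)}=1+\frac cP,$$
where $c\in\K$ and $P\in\cP_1$ is monic of degree $d$. As $\rho_{T+T'}=\rho_T\rho_{T'}$, the function $\rho_T$ is a product of such factors. So $\rho_T\in\cQ_{4d}$ by Lemma~\ref{l:prod}, and Proposition~\ref{p:hankel} shows that $2d-s\in\{1,2,4,\ldots,d\}$.
\end{proof}

Together with Lemmas~\ref{l:basis}(iv) and~\ref{l:constr}(i), this proves the gaps conjecture.

\begin{cor}\label{c:gaps}
The positive volumes below $2^{t+1}$ of $[t]$-trades, and of $t$-trades, with repeated blocks allowed, are exactly the numbers $2^{t+1}-2^i$, $0\le i\le t$.
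\end{cor}

In the next two sections we need a version for admissible functions. In the language of harmonic analysis, it lists the Fourier algebra norms below $2$ of integer-valued functions on $\mathbb Z_2^v$. For gaps just above $1$ in the norms of idempotents on general groups, see \cite{Saeki,MP}.

\begin{cor}\label{c:norms}
If $h$ is admissible and $0<\|h\|<2$, then $\|h\|=2-2^{-j}$ for some integer $j\ge0$.
\end{cor}
\begin{proof}
On $2^{V\cup\{v+1\}}$, consider the function
$$T=2^v(1-x_{v+1})h=\sum_{S\subseteq V}\wh h(S)\,\chi_{S\cup\{v+1\}}.$$
Each $\chi_{S\cup\{v+1\}}$ is a $v$-switch, and $\|T\|/2=2^v\|h\|$. Apply Theorem~\ref{t:gaps} with $t=v$.
\end{proof}

\section{Gaps in the whole spectrum of volumes}\label{s:whole}

Let
$$\cW=\{\vol(T)/2^t:\ t\ge0,\ T\text{ is a non-void $[t]$-trade}\}.$$
By Lemma~\ref{l:basis}(iii), every member of $\cW$ is the norm of an admissible function. We study such norms by grouping the subspaces of Lemma~\ref{l:GS} into commensurability classes, a familiar device in the theory of idempotent measures (see \cite[Chapter~3]{Rudin}). In the next lemma the set $V$ may depend on $n$.

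\begin{lem}\label{l:split}
Every sequence of nonzero admissible functions with bounded norms has a subsequence $(h_n)$ with the following property. There are positive numbers $w_1,\ldots,w_p$ and decompositions $h_n=h_n^1+\cdots+h_n^p$ into admissible functions with $\|h_n^a\|=w_a$, such that
$$\|h_n\|\le w_1+\cdots+w_p=\lim_{m\to\infty}\|h_m\|\qquad\text{for all }n.$$
If the norms $\|h_n\|$ are distinct, then $p\ge2$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:GS}, we may pass to a subsequence on which $h_n=\sum_{j=1}^L\eps_j\mu_{E_j}$, where $L$ and the signs are fixed and the subspaces $E_j$ depend on $n$. Put
$$\Delta_{jk}=\dim(E_j+E_k)-\dim(E_j\cap E_k).$$
This is the distance between $E_j$ and $E_k$ in the Hasse diagram of the lattice of subspaces, so it satisfies the triangle inequality. Passing to a further subsequence, we may assume that each $\Delta_{jk}$ is constant or tends to infinity. The first alternative defines an equivalence relation on $\{1,\ldots,L\}$. For each class $C$, let $h_n^C=\sum_{j\in C}\eps_j\mu_{E_j}$. This function is admissible.

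Fix a class $C$ and $j\in C$. Put $E^+=\sum_{k\in C}E_k$ and $E^-=\bigcap_{k\in C}E_k$. Then
$$\dim E^+-\dim E^-\le b:=\sum_{k\in C}\Delta_{jk},$$
and $b$ does not depend on $n$. The function $h_n^C$ is constant on the cosets of $E^-$, and its values are integer multiples of $1/|E^+|$. So $\|h_n^C\|$ is an integer multiple of $2^{-b}$ not exceeding $L$. We may therefore assume that each $\|h_n^C\|$ is independent of $n$. Discard the classes with norm zero, and call the remaining functions $h_n^1,\ldots,h_n^p$ and their norms $w_1,\ldots,w_p$.

For real numbers $y_1,\ldots,y_p$, comparison with a term of largest absolute value gives
$$0\le\sum_a|y_a|-\Big|\sum_ay_a\Big|\le2\sum_{a<a'}\min(|y_a|,|y_{a'}|).$$
Apply this to $y_a=h_n^a(X)$ and sum over $X$. For nonnegative numbers we have $\min(\sum_j\alpha_j,\sum_k\beta_k)\le\sum_{j,k}\min(\alpha_j,\beta_k)$, so
$$0\le\sum_aw_a-\|h_n\|\le2\sum_{j,k}\sum_X\min\big(\mu_{E_j}(X),\mu_{E_k}(X)\big),$$
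where $j$ and $k$ run over pairs in different classes. The inner sum equals
$$\frac{|E_j\cap E_k|}{\max(|E_j|,|E_k|)}\le2^{-\Delta_{jk}/2},$$
which tends to $0$. Finally, if $p=1$ then $\|h_n\|=w_1$ for all $n$.
\end{proof}

Let $\Sigma_N$ be the set of sums of at most $N$ numbers of the form $\pm2^{-e}$, with integers $e\ge0$.

\begin{lem}\label{l:digits}
For every $M$ there is $N$ such that $\cW\cap[0,M]\subseteq\Sigma_N$.
\end{lem}
\begin{proof}
Let $h=\sum_{j=1}^L\eps_j\mu_{E_j}$ be as in Lemma~\ref{l:GS}. The sign of $h(X)$ depends only on which of the $E_j$ contain $X$. By M\"obius inversion, $\sgn\,h=\sum_Jc_J1_{E_J}$, where $J$ runs over the subsets of $\{1,\ldots,L\}$, $E_J=\bigcap_{j\in J}E_j$, and the $c_J$ are integers with $|c_J|\le2^{|J|}$. Hence
$$\|h\|=\sum_Xh(X)\,\sgn\,h(X)=\sum_{k,J}\eps_kc_J\frac{|E_k\cap E_J|}{|E_k|}\in\Sigma_N,\qquad N=L(M)\,3^{L(M)}.\qedhere$$
\end{proof}

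\begin{thm}\label{t:wo}
\begin{itemize}
\item[\rm(i)] The set $\cW$ is well-ordered, and its order type is $\omega^\omega$.
\item[\rm(ii)] The limit points of $\cW$ below $3$ are exactly the numbers $3-2^{-j}$, $j\ge0$.
\item[\rm(iii)] For every $M$ there is $N$ such that only $O(t^N)$ integers in $[0,M2^t]$ are volumes of $[t]$-trades, as $t\to\infty$.
\end{itemize}
\end{thm}
\begin{proof}
(i) All terms of a strictly decreasing sequence exceed its limit. So by Lemma~\ref{l:split} there is no such sequence in $\cW$, and $\cW$ is well-ordered.

The set $\cW$ is closed under addition. Indeed, by Lemma~\ref{l:basis}(ii) any two of its members come from trades $T$, $T'$ with the same $t$, and we take $T+x_jT'$ with a new element $j$. By Lemma~\ref{l:constr}(i), $\cW$ therefore contains all the numbers
$$\sum_{a=1}^n(2-2^{-j_a}),\qquad0\le j_1<\cdots<j_n.$$
For fixed $n$ these are ordered lexicographically by $(j_1,\ldots,j_n)$, so they form a set of type $\omega^n$. Hence the type of $\cW$ is at least $\omega^\omega$.

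For the upper bound, note that each limit point of $\Sigma_N$ lies in $\Sigma_{N-1}$. To see this, pass to a subsequence on which the signs are fixed and each exponent is constant or tends to infinity; at least one exponent must do the latter. It follows that the $(N+1)$st derived set of $\Sigma_N$ is empty. On the other hand, by induction on $n$, the supremum of a bounded set of reals of type $\omega^n$ belongs to its $n$th derived set. So Lemma~\ref{l:digits} shows that each $\cW\cap[0,M]$ has type less than $\omega^{N+1}$ for some $N$. Hence the type of $\cW$ is at most $\omega^\omega$.

(ii) By Lemma~\ref{l:split}, a limit point is a sum of at least two norms of nonzero admissible functions. If it is less than $3$, there are exactly two summands, both less than $2$, and the smaller is less than $3/2$. By Corollary~\ref{c:norms} they are $1$ and $2-2^{-j}$.

Conversely, let $w\in\cW$. For every large $t$ there is a $[t]$-trade $T$ of volume $w2^t$. After a shift and a change of sign, $\tau_\emptyset>0$. With $\Pi_{t+1}$ as in the proof of Lemma~\ref{l:constr}, the trade $T-\Pi_{t+1}$ has volume $(w+1)2^t-1$. So $w+1$ is a limit point of $\cW$. Take $w=2-2^{-j}$.

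(iii) By Lemma~\ref{l:digits}, a volume $s\le M2^t$ is a sum of at most $N$ terms $\pm2^e$ with integers $e\le t$. Merging or cancelling terms with equal exponents, we may assume that the exponents are distinct and at most $t+N$. As $s$ is an integer, the least exponent is then nonnegative. This leaves $O(t^N)$ possibilities.
\end{proof}

\begin{cor}\label{c:everygap}
For every real $c$ there is $\eps>0$ such that, for all $t$, no $[t]$-trade has volume strictly between $c\,2^t$ and $(c+\eps)2^t$.
\end{cor}

The analogous statement for Reed--Muller codes is false. The ratio of a weight to the minimum distance can equal $2+2^{-j}$ for arbitrarily large $j$ \cite{KTA}. The corresponding volumes $2^{t+1}+2^i$, $(t-1)/2\le i\le t-4$, were excluded for simple trades in \cite{GKKK}.

\section[Spectrum of volumes of {[t]}-trades: the next range]{Spectrum of volumes of $[t]$-trades between $2\cdot2^t$ and $2.5\cdot2^t$}\label{s:2.5}

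By Lemma~\ref{l:split}, an infinite family of ratios in this range must come from sums of two admissible functions of norms $1$ and $3/2$. We first describe these functions. The case of norm $1$ is classical.

\begin{lem}\label{l:one}
If $h$ is admissible and $\|h\|=1$, then $h=\pm\psi\cdot\mu_A$ for a character $\psi$ and an affine subspace $A$.
\end{lem}
\begin{proof}
After multiplying by $\pm\chi_R$, where $\wh h(R)\ne0$, we have $\wh h(\emptyset)=1=\|h\|$, and so $h\ge0$. After a shift, $h(\emptyset)>0$. Let $E$ be the span of the support of $h$. Then $\wh h(S)=1$ for $S\in E^\perp$. For every other $S$ we have $|\wh h(S)|<1$, and so $\wh h(S)=0$. Thus $h=\mu_E$.
\end{proof}

\begin{lem}\label{l:threehalves}
If $h$ is admissible and $\|h\|=3/2$, then there are a character $\chi$ and a subspace $E$ such that $4|E|\,\chi\cdot h$ is integer-valued and constant on the cosets of $E$.
\end{lem}
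\begin{proof}
Let $\Gamma$ be the support of $\wh h$. On $\Gamma$ we have $\wh h=\pm1$. After multiplying by a character, we may assume that $\emptyset\in\Gamma$. Put $E=\Gamma^\perp$. Then $h$ is constant on the cosets of $E$, and:

\smallskip
(*) {\em if $\chi_R(X\oplus Y)$ is the same for all $R\in\Gamma$, then $X\oplus Y\in E$.}
\smallskip

Let $\phi$ be the Fourier transform of $|h|$. For each $S$, the two functions $h\pm\chi_S\cdot h$ are admissible and have norms $3/2\pm\phi(S)$. By Corollary~\ref{c:norms}, the smaller norm is $0$, $1$ or $3/2$. Therefore $2\phi(S)\in\{0,\pm1,\pm3\}$.

For $R\in\Gamma$, put $k_R=2\big(|h|-\wh h(R)\,\chi_R\cdot h\big)$. This function is constant on the cosets of $E$, and its value at $X$ is $0$ or $4|h(X)|$. Moreover,
$$\wh{k_R}(S)=2\phi(S)-2\,\wh h(R)\,\wh h(R\oplus S).$$
Taking $S=\emptyset$ gives $\|k_R\|=1$. If $R\oplus S\in\Gamma$, then $\wh{k_R}(S)=2\phi(S)\pm2$ is a nonzero integer, so $\chi_S$ is constant on the support of $k_R$. By (*), this support is a single coset of $E$. On it, $|h|=1/(4|E|)$.

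Now suppose that $h(X)\ne0$ and $k_R(X)=0$ for all $R\in\Gamma$. Then $\chi_R(X)=\wh h(R)\,\sgn\,h(X)$ for all $R\in\Gamma$. By (*), all such $X$ lie in one coset of $E$. Hence $4|E||h|\in\{0,1\}$ on all cosets but at most one. The values of $4|E||h|$ on the cosets add up to $6$, so the remaining value is also an integer.
\end{proof}

\begin{lem}\label{l:overlap}
If $h_1$, $h_2$ are admissible with $\|h_1\|=1$ and $\|h_2\|=3/2$, then $\|h_1+h_2\|=5/2-c\,2^e$ for some integer $e$ and some $c\in\{0,1,3,5\}$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:one}, $h_1=\pm\psi\cdot\mu_A$, where $A$ is a coset of a subspace $A_0$. By Lemma~\ref{l:threehalves}, on each coset $C$ of a subspace $E$ we have $h_2=m_C\chi/(4|E|)$, where the $m_C$ are integers with $\sum_C|m_C|=6$. Let $Z$ be the set of points where $h_1$ and $h_2$ have opposite signs. Then
$$\|h_1+h_2\|=\frac52-2\sum_C|Z\cap C|\,\min\Big(\frac1{|A|},\frac{|m_C|}{4|E|}\Big).$$

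Each $Z\cap C$ is either empty or a coset of the subspace
$$D=\{X\in A_0\cap E:\ \psi(X)=\chi(X)\}.$$
Put $\eta=\min\big(1/|A|,\,1/(4|E|)\big)$. Since $|A|$ and $|E|$ are powers of $2$, the minimum in the sum above is $\eta$ times an integer between $0$ and $|m_C|$. So the sum equals $c'|D|\eta$ for an integer $c'$ with $0\le c'\le6$. Here $|D|\eta$ is a power of $2$, and the odd part of a nonzero $c'$ is $1$, $3$ or $5$.
\end{proof}

\begin{thm}\label{t:2.5}
Every integer $s>2^{t+1}$ of the form
\begin{equation}\label{eq:three}
s=2.5\cdot2^t-c\,2^i,\qquad c\in\{1,3,5\},\quad i\ge0,
\end{equation}
is the volume of a $[t]$-trade. Conversely, there is a finite set $\cE$, independent of $t$, such that every volume $s$ of a $[t]$-trade with $2\cdot2^t<s<2.5\cdot2^t$ either has the form \eqref{eq:three} or satisfies $s/2^t\in\cE$.
\end{thm}
\begin{proof}
The condition $s>2^{t+1}$ means $i\le t-2$, $i\le t-3$ and $i\le t-4$ for $c=1$, $3$ and $5$, respectively. So the first statement follows from Lemma~\ref{l:constr}.

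Let $\cE$ be the set of members of $\cW\cap(2,5/2)$ that are not of the form $5/2-c\,2^e$ with $c\in\{1,3,5\}$ and $e$ an integer. Suppose that $\cE$ is infinite. Being well-ordered, it contains a strictly increasing sequence, whose limit lies in $(2,5/2]$. Apply Lemma~\ref{l:split} to the corresponding admissible functions. We get $2<w_1+\cdots+w_p\le5/2$ with $p\ge2$ and all $w_a\ge1$. Thus $p=2$, and Corollary~\ref{c:norms} gives $\{w_1,w_2\}=\{1,3/2\}$. By Lemma~\ref{l:overlap}, the norms in the subsequence do not belong to $\cE$, a contradiction.

So $\cE$ is finite. If $s/2^t=5/2-c\,2^e$, then $i=t+e$ is nonnegative, because $s$ is an integer and $c$ is odd.
\end{proof}

Comparing \eqref{eq:three} with \eqref{eq:simple}, we see that simplicity cannot be dropped from the spectrum found in \cite{GKKK}.

\begin{cor}
For $0\le i\le t-4$, there is a $[t]$-trade of volume $2.5\cdot2^t-5\cdot2^i$, but no simple one. For all sufficiently large $t$, the odd volumes of $[t]$-trades between $2\cdot2^t$ and $2.5\cdot2^t$ are exactly $2.5\cdot2^t-1$, $2.5\cdot2^t-3$ and $2.5\cdot2^t-5$.
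\end{cor}

The first example is a $[4]$-trade of volume $35$. Our argument gives no explicit bound on the size of $\cE$, and we conjecture that $\cE$ is empty.

\end{document}
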